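# Optimal Limits on CP Violation in the Decays of Overlapping Higgs Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit CP violation in the minimal supersymmetric standard model (MSSM) gives each heavy neutral Higgs boson a spin asymmetry in its $\tau^+\tau^-$ and $t\bar t$ decays that can reach unity. These bosons are nearly degenerate, and an experiment that cannot separate them measures only the asymmetry $\mathcal A_f$ integrated over their common line shape. In the pole approximation we prove that $\sum_f\mathcal B_f\mathcal A_f^2\le1-\mathcal F$ for any number of Higgs bosons and any mass matrix. Here $\mathcal B_f$ are the branching ratios and $\mathcal F$ is the fidelity between the production and width matrices. The limit covers longitudinal asymmetries when the production matrix is real, and transverse and longitudinal asymmetries together when only the mass matrix breaks CP. It is attained for every value of $\mathcal F$. For two states we determine the exact allowed region of the spin observables. In bottom-quark fusion the integrated MSSM asymmetries are of order $v^2/m^2$ at large mass $m$, although those of the individual states stay finite.

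## I. Introduction

The Higgs sector of the MSSM conserves CP at tree level. Loops of third-generation squarks transmit the phases of the soft parameters to it and mix the scalars with the pseudoscalar [1]. The mixing between the two heavy states $H_2$ and $H_3$ can remain large when the lightest state is Standard-Model-like [2], which makes their decays a natural place to look for these phases.

Choi and Lee [3] computed the branching ratios $\mathcal B$ and the CP-odd transverse spin asymmetries $\mathcal A$ of each mass eigenstate. They introduced the effective asymmetry $\hat{\mathcal A}=\mathcal A\sqrt{\mathcal B}$, for which $1/\hat{\mathcal A}^2$ Higgs bosons give a one-standard-deviation signal. They found that the asymmetries of $H_2$ and $H_3$ can reach unity and do not decrease as the charged Higgs mass grows.

Nearly degenerate states must be treated coherently. Pilaftsis [4] gave the conditions for resonant CP violation. Ellis, Lee and Pilaftsis [5] developed the coupled-channel formalism for $\tau$ pairs and found examples with asymmetries of up to 80%. They also found cancellations in $b\bar b$ fusion, which they traced to unitarity and CPT invariance; related vanishing theorems appear in Ref. [6]. Choi, Kalinowski, Liao and Zerwas [7] analyzed the two-state system and exhibited a spin correlation that changes sign across the resonance. Approximations for the interference terms [8], spin analyses of unresolved states [9], and quantum-information measures of CP violation [10] have also been studied.

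These works evaluate asymmetries for given parameters or identify when they vanish. We determine how large the asymmetries can be when the mass matrix is arbitrary. Our main result is

$$\sum_f\hat{\mathcal A}_f^{\,2}\le1-\mathcal F ,\tag{1}$$

where $\mathcal F$ depends only on the production and decay couplings. To our knowledge no limit of this kind was known. The proof uses Uhlmann's fidelity [11] in the variational form due to Alberti [12].

Section II defines the system and states our assumptions. Section III proves Eq. (1) and its optimality, and gives a weaker limit that holds with perfect mass resolution. Section IV solves the two-state problem and applies it to the MSSM. Section V concludes, and the Appendix treats a finite mass window.

## II. CP Violation in a System of Overlapping Higgs Bosons

Consider a cluster of $n$ real neutral fields $\phi_i$ with masses near $m$. Their squared-mass matrix $M^2$ is real and symmetric but otherwise arbitrary. In the MSSM, $n=2$ describes the heavy pair and $n=3$ describes three-way mixing.

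Firstly, the couplings to a fermion $f$ are

$$\mathcal L=-\sum_i\phi_i\,\bar f\,(g^S_{f,i}-i\gamma_5\,g^P_{f,i})\,f .\tag{2}$$

The fermion and antifermion are produced with equal helicities $\lambda=\pm$. With the phase space absorbed, the amplitudes [3] form the $n$-vectors

$$d_\lambda=\frac{\lambda\xi_f+i\eta_f}{\sqrt2},\qquad (\xi_f,\eta_f)=\sqrt{\frac{N_cm^2\beta_f}{8\pi}}\;(\beta_fg^S_f,\;g^P_f),\tag{3}$$

where $\beta_f^2=1-4m_f^2/m^2$. We neglect absorptive phases in the decay vertices, so $\xi_f$ and $\eta_f$ are real. By CPT invariance any other pair of CP-conjugate final states has amplitudes of the same form. A self-conjugate state corresponds to $\eta_f=0$.

Secondly, the width matrix $\Pi=m\Gamma$ and the propagator matrix are

$$\Pi=\sum_f\left(\xi_f\xi_f^T+\eta_f\eta_f^T\right),\tag{4}$$

$$D(s)=(s-\mathcal H)^{-1},\qquad \mathcal H=M^2-i\Pi .\tag{5}$$

We take $\Pi>0$. We use the pole (Weisskopf–Wigner) approximation, in which $\mathcal H$ and the vertices are constant across the cluster, and we count only the resonant contribution to each process. No expansion is made in the mixing or in the ratio of splittings to widths, and $\mathcal H$ need not be diagonalizable.

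Thirdly, an initial state with amplitude vector $g$ gives the transition amplitude $d_\lambda^TD(s)g$. Summing over unobserved initial configurations defines the production matrix $P=\sum gg^\dagger\ge0$. Its fidelity with the width matrix is

$$\mathcal F=\frac{\|\Pi^{1/2}P^{1/2}\|_1^2}{\operatorname{tr}P\,\operatorname{tr}\Pi},\qquad \|Y\|_1=\operatorname{tr}\sqrt{Y^\dagger Y}.\tag{6}$$

One has $0<\mathcal F\le1$, with $\mathcal F=1$ exactly when $P\propto\Pi$. The normalization of $P$ drops out of all asymmetries and branching ratios.

Finally, we distinguish two situations.

* **Case (L): $P$ is real.** The couplings may violate CP. This case includes unpolarized $b\bar b$ and $WW$ fusion with Born-like vertices. It also includes gluon fusion through one quark flavor with complex form factors $F_{S,P}$, since the helicity sum gives $P\propto|F_S|^2g^Sg^{ST}+|F_P|^2g^Pg^{PT}$.
* **Case (M): only $M^2$ breaks CP.** There is a diagonal matrix $U$ of CP parities $\pm1$ with $UPU=P$ and $U\Pi U=\Pi$. The channels whose asymmetries are considered satisfy $U\xi_f=\xi_f$ and $U\eta_f=-\eta_f$. The fermion and $VV$ couplings of Ref. [3] have this symmetry in the weak basis.

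## III. Decays of Overlapping Higgs Bosons

### A. The integrated density matrix

Every rate integrated over the line shape is a linear function of

$$X=\frac1\pi\int_{-\infty}^{\infty}ds\;DPD^\dagger=2\int_0^\infty dt\;e^{-i\mathcal Ht}\,P\,e^{i\mathcal H^\dagger t}.\tag{7}$$

The second form follows from $D=-i\int_0^\infty dt\,e^{i(s-\mathcal H)t}$ and Plancherel's theorem. Integrating the $t$-derivative of the last integrand gives the Lyapunov equation

$$i[M^2,X]+\Pi X+X\Pi=2P .\tag{8}$$

Its solution is unique, because the spectra of $\mathcal H$ and $\mathcal H^\dagger$ lie in opposite open half-planes. In particular, $P=\Pi$ gives $X=1$. By Eq. (7), $P>0$ gives $X>0$.

Take the trace of Eq. (8), first directly and then after multiplying by $X^{-1}$ when it exists. The commutator drops out both times, leaving

$$\operatorname{tr}(\Pi X)=\operatorname{tr}P,\qquad \operatorname{tr}(PX^{-1})=\operatorname{tr}\Pi .\tag{9}$$

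These identities are familiar from linear systems theory. Neither contains $M^2$.

### B. Branching ratios and spin asymmetries

The spin density matrix in channel $f$ is $\rho_{\lambda\lambda'}=d_\lambda^TXd_{\lambda'}^*$. Its trace and the observed branching ratio are

$$\nu_f=\xi_f^TX\xi_f+\eta_f^TX\eta_f,\qquad \mathcal B_f=\nu_f/\operatorname{tr}P .\tag{10}$$

Equations (4) and (9) give $\sum_f\mathcal B_f=1$.

There are three spin observables. The transverse asymmetry $A_T=2\operatorname{Im}\rho_{-+}/\nu_f$ is the one studied in Ref. [3]. The longitudinal asymmetry $A_L=(\rho_{++}-\rho_{--})/\nu_f$ is also CP-odd. The correlation $C=-2\operatorname{Re}\rho_{-+}/\nu_f$ is CP-even. From Eq. (3),

$$A_T+iA_L=\frac{2\,\xi_f^TX\eta_f}{\nu_f},\qquad C=\frac{\xi_f^TX\xi_f-\eta_f^TX\eta_f}{\nu_f}.\tag{11}$$

We define

$$\mathcal A_f=|A_L|\ \ \text{in case (L)},\qquad \mathcal A_f=\sqrt{A_T^2+A_L^2}\ \ \text{in case (M)}.\tag{12}$$

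Channels with $\nu_f=0$ are omitted from all sums.

### C. The optimal limit

*In both cases, for every $n$ and every $M^2$,*

$$\sum_f\mathcal B_f\,\mathcal A_f^2\le1-\mathcal F .\tag{13}$$

*For every $\mathcal F\in(0,1]$ there is a two-state system that attains equality.*

It suffices to prove the inequality for $P>0$. Replacing $P$ by $P+\epsilon\Pi$ replaces $X$ by $X+\epsilon$, so the general case follows as $\epsilon\to0$.

Firstly, we compare $X$ with its CP image. Set $\Theta Y=Y^T$ in case (L) and $\Theta Y=UYU$ in case (M). In both cases $\Theta$ preserves positivity, commutes with inversion, and leaves $\operatorname{tr}(PY)$ and $\operatorname{tr}(\Pi Y)$ unchanged. Define

$$X_\pm=\tfrac12(X\pm\Theta X),\qquad Q=X_-X_+^{-1}X_-\ge0,\qquad Z=X_+-Q .\tag{14}$$

Let $K=X_+^{-1/2}X_-X_+^{-1/2}$. Then $X$ and $\Theta X$ equal $X_+^{1/2}(1\pm K)X_+^{1/2}$. Both are positive definite, so $\|K\|<1$. Hence $Z=X_+^{1/2}(1-K^2)X_+^{1/2}$ is positive definite, and

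$$Z^{-1}=\tfrac12\left[X^{-1}+(\Theta X)^{-1}\right].\tag{15}$$

Equation (9) now gives $\operatorname{tr}(PZ^{-1})=\operatorname{tr}\Pi$ and $\operatorname{tr}(\Pi X_+)=\operatorname{tr}P$.

Secondly, we use Alberti's inequality [12], valid for every $Z>0$:

$$\|\Pi^{1/2}P^{1/2}\|_1^2\le\operatorname{tr}(\Pi Z)\,\operatorname{tr}(PZ^{-1}).\tag{16}$$

This is Hölder's inequality for the product $(\Pi^{1/2}Z^{1/2})(Z^{-1/2}P^{1/2})$. It yields $\operatorname{tr}(\Pi Z)\ge\mathcal F\operatorname{tr}P$, and therefore

$$\operatorname{tr}(\Pi Q)\le(1-\mathcal F)\operatorname{tr}P .\tag{17}$$

Thirdly, we bound each channel in terms of $Q$. In both cases $\xi^TX_-\xi=\eta^TX_-\eta=0$, and $c=\xi^TX_-\eta$ satisfies $2|c|=\nu_f\mathcal A_f$. The Cauchy–Schwarz inequality gives

$$|c|^2\le(\xi^TQ\xi)(\eta^TX_+\eta),\qquad |c|^2\le(\eta^TQ\eta)(\xi^TX_+\xi).$$

Apply the inequality of arithmetic and geometric means to $\xi^TQ\xi+\eta^TQ\eta$ and to $\nu_f=\xi^TX_+\xi+\eta^TX_+\eta$. The result is

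$$\left(\xi^TQ\xi+\eta^TQ\eta\right)\nu_f\ge4|c|^2=\nu_f^2\mathcal A_f^2 .\tag{18}$$

Divide by $\nu_f$ and sum over the channels considered. Equation (4) and $Q\ge0$ give $\sum_f\nu_f\mathcal A_f^2\le\operatorname{tr}(\Pi Q)$. Together with Eq. (17), this proves Eq. (13).

To show optimality, take $0\le y<1$, $\mu=\sqrt{1-y^2}$ and $0<\theta<\pi$. In units where $\operatorname{tr}\Pi=2$, take one channel with $\xi=(\sqrt{1+y},0)^T$ and $\eta=(0,\sqrt{1-y})^T$. With $\sigma_k$ the Pauli matrices, let

$$\Pi=1+y\sigma_3,\qquad P=\mu^2(1-y\sigma_3),\qquad M^2=m^2+\frac{\mu\sigma_1+\cos\theta\,\sigma_3}{\sin\theta}.\tag{19}$$

Since $P$ can be rescaled, the production channel may be given a negligible share of the width. The system belongs to both cases, with $U=\sigma_3$. Substitution shows that Eq. (8) is solved by

$$X=\begin{pmatrix}1-y&-y\mu e^{i\theta}\\-y\mu e^{-i\theta}&1+y\end{pmatrix}.$$

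Thus $\mathcal B=1$, $A_T+iA_L=-ye^{i\theta}$ and $\mathcal F=1-y^2$. Equality holds in case (L) at $\theta=\pi/2$ and in case (M) for every $\theta$. As $\theta\to0$, the transverse asymmetry alone approaches the limit.

Equation (13) has two direct consequences.

* With ideal spin analysis, $N_H$ Higgs bosons give a combined squared significance $N_H\sum_f\mathcal B_f\mathcal A_f^2$. A one-standard-deviation signal therefore requires
$$N_H\ge\frac1{1-\mathcal F}.\tag{20}$$
* Suppose $P$ is proportional to a part $\Pi_{\rm in}\le\Pi$ of the width matrix. Monotonicity of the square root gives $\operatorname{tr}(\Pi_{\rm in}^{1/2}\Pi\,\Pi_{\rm in}^{1/2})^{1/2}\ge\operatorname{tr}\Pi_{\rm in}$, so
$$1-\mathcal F\le1-\frac{\operatorname{tr}\Pi_{\rm in}}{\operatorname{tr}\Pi}.\tag{21}$$
For $b\bar b$ fusion with tree-level Yukawa couplings and $\beta_b=\beta_\tau=1$, one may take $\Pi_{\rm in}=\Pi_b+\Pi_\tau$. The sum in Eq. (13) is then at most the fraction of $\operatorname{tr}\Pi$ carried by all other channels, even with three-way mixing.

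### D. Resolved line shapes and CP-violating couplings

A weaker limit holds for arbitrary $P$ in two further settings.

* (a) The invariant mass is measured exactly. An outcome is a pair $j=(f,s)$, and $A_j$ is the longitudinal asymmetry at that $s$. Sums over $j$ include the integral over $s$.
* (b) The mass is unresolved, $j=f$, and $A_j=\sqrt{A_T^2+A_L^2}$. The couplings may violate CP, provided $\xi_f^T\eta_f=0$ in the channels considered.

*In both settings, if $\mathcal F\ge1/2$,*

$$E\equiv\sum_j\mathcal B_jA_j^2\le4\mathcal F(1-\mathcal F).\tag{22}$$

We adapt the Fuchs–Caves argument [13]. Assign to each $j$ two positive linear functionals $\omega_{j\pm}$ on matrices $Y$.

In (a), set $\omega_{j\pm}(Y)=d_\pm^TDYD^\dagger d_\pm^*/\pi$. Since $D$ is symmetric, $D\Pi D^\dagger=\frac i2(D-D^\dagger)$ is real. Hence $\omega_{j+}(\Pi)=\omega_{j-}(\Pi)$.

In (b), let $X[Y]$ solve Eq. (8) with $P$ replaced by $Y$. Set $\omega_{j\pm}(Y)=e_\pm^TX[Y]e_\pm^*$, where $e_\pm=(e^{i\alpha}\xi_f\pm\eta_f)/\sqrt2$ and $\alpha$ is chosen so that $e^{i\alpha}\xi_f^TX\eta_f\ge0$. Since $X[\Pi]=1$ and $\xi_f^T\eta_f=0$, again $\omega_{j+}(\Pi)=\omega_{j-}(\Pi)$. Any channel not considered is split into two equal halves, with $A_j=0$.

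In both settings $\sum_{j,\pm}\omega_{j\pm}(Y)=\operatorname{tr}Y$, by Eq. (9) and linearity. We can therefore write

$$\omega_{j\pm}(P)=\tfrac12\mathcal B_j(1\pm A_j)\operatorname{tr}P,\qquad \omega_{j\pm}(\Pi)=\tfrac12q_j\operatorname{tr}\Pi,\qquad \sum_jq_j=1 .$$

Choose a unitary $V$ such that $Y=P^{1/2}V\Pi^{1/2}$ has trace $\|\Pi^{1/2}P^{1/2}\|_1$. Every positive functional satisfies $|\omega(Y)|^2\le\omega(P)\,\omega(\Pi)$. Summing, and then using Cauchy–Schwarz and the concavity of the square root, we obtain

$$\sqrt{\mathcal F}\le\sum_j\sqrt{q_j\mathcal B_j}\;\frac{\sqrt{1+A_j}+\sqrt{1-A_j}}2\le\left[\frac{1+\sqrt{1-E}}2\right]^{1/2}.\tag{23}$$

This rearranges to Eq. (22). Perfect mass resolution can thus lower the requirement (20) for longitudinal asymmetries by at most a factor of four. Equations (21) and (22) also make the $b\bar b$ cancellation of Ref. [5] quantitative. We do not claim that Eq. (22) is optimal.

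## IV. Measuring CP Violation with the Heavy Higgs Pair

### A. The allowed region for two states

For $n=2$ we use Bloch vectors, as is customary for unstable two-level systems [14]:

$$\Pi=\gamma(1+\mathbf y\!\cdot\!\boldsymbol\sigma),\quad M^2=m^2+\gamma\,\mathbf x\!\cdot\!\boldsymbol\sigma,\quad P=\frac{\operatorname{tr}P}2(1+\mathbf p\!\cdot\!\boldsymbol\sigma),\quad X=\frac{\operatorname{tr}X}2(1+\mathbf r\!\cdot\!\boldsymbol\sigma).\tag{24}$$

Here $x_2=y_2=0$, $|\mathbf y|<1$ and $|\mathbf p|\le1$. The length $|\mathbf x|$ is the mass splitting in units of the mean width.

By Eq. (11), $(A_T,-A_L,C)$ is the Bloch vector of $G^TXG$, where $G$ has columns $\xi_f$ and $\eta_f$. For a light fermion coupled to the neutral component of one doublet, the basis can be chosen so that $G\propto1$. Then $\mathbf r=(A_T,-A_L,C)$.

The scalar and vector parts of Eq. (8) give

$$\gamma\,(1+\mathbf y\cdot\mathbf r)\operatorname{tr}X=\operatorname{tr}P,\qquad \mathbf x\times\mathbf r=\mathbf k\equiv\mathbf r+\mathbf y-(1+\mathbf y\cdot\mathbf r)\,\mathbf p .\tag{25}$$

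Hence $\mathbf k\cdot\mathbf r=0$. This is a sum rule that does not contain the mass matrix:

$$1-|\mathbf r|^2=(1-\mathbf p\cdot\mathbf r)(1+\mathbf y\cdot\mathbf r).\tag{26}$$

Since $|\mathbf p||\mathbf y|<1$, it defines an ellipsoid, which shrinks to $\mathbf r=0$ when $\mathbf p=\mathbf y$. The same elimination of the Hamiltonian is used to find the stabilizable states of a dissipative qubit [15].

*The ellipsoid (26) is exactly the closure of the set of $\mathbf r$ obtained from real symmetric mass matrices.*

To see this, take any point on it with $r_2\ne0$ and set $\mathbf x=(\mathbf r\times\mathbf k)/|\mathbf r|^2+t\,\mathbf r$. Then $\mathbf x\times\mathbf r=\mathbf k$ for every $t$, and exactly one $t$ gives $x_2=0$. Also $1+\mathbf y\cdot\mathbf r\neq0$, since otherwise Eq. (26) would give $|\mathbf r|=1$, contradicting $|\mathbf y|<1$. The first relation in Eq. (25) then fixes $\operatorname{tr}X$. By uniqueness, this $X$ is the solution of Eq. (8). For $\mathbf p\ne\mathbf y$, points with $r_2\ne0$ are dense in the ellipsoid, which completes the proof.

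Expanding Eq. (26) gives $|\mathbf r|^2=(\mathbf p\cdot\mathbf r)(\mathbf y\cdot\mathbf r)+(\mathbf p-\mathbf y)\cdot\mathbf r$. For arbitrary couplings it follows that

$$|\mathbf r|\le\frac{|\mathbf p-\mathbf y|}{1-|\mathbf p||\mathbf y|}.\tag{27}$$

For two states the fidelity also gives the exact limit on a single asymmetry, without a branching-ratio factor. *For every fixed $\Pi$ and real $P$,*

$$\sup_{M^2,\,\xi,\,\eta}A_L^2=1-\mathcal F=\tfrac12\left[1-\mathbf p\cdot\mathbf y-\sqrt{(1-|\mathbf p|^2)(1-|\mathbf y|^2)}\right].\tag{28}$$

The common scale of $\xi$ and $\eta$ is immaterial, so any such channel can be accommodated within the given $\Pi$.

To prove Eq. (28), note that in case (L) $K=\kappa\sigma_2$ with $\kappa^2=r_2^2/(1-r_1^2-r_3^2)$. Therefore $|A_L|\le|\kappa|$, with equality when $G^TX_+G\propto1$. Equation (26) can be written as

$$1-\kappa^2=\frac{\operatorname{tr}(\Pi X_+)\operatorname{tr}(PX_+^{-1})}{\operatorname{tr}P\,\operatorname{tr}\Pi}.$$

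By Eq. (16) the right side is at least $\mathcal F$. It tends to $\mathcal F$ for the real matrices $X_+\propto\Pi^{-1/2}(\Pi^{1/2}P\Pi^{1/2}+\epsilon)^{1/2}\Pi^{-1/2}$ as $\epsilon\to0$. Any $X_+$ for which the right side is below one determines a point of the ellipsoid with $r_2\ne0$, and that point is attained. The last form in Eq. (28) follows from $\|Y\|_1^2=\operatorname{tr}Y^\dagger Y+2|\det Y|$ for $2\times2$ matrices.

### B. Asymmetries generated by mass mixing

Consider case (M) with $G\propto1$, so that $\mathbf p=p\,\mathbf e_3$ and $\mathbf y=y\,\mathbf e_3$. Equation (25) becomes $\mathbf r-\mathbf x\times\mathbf r=(p-y+pyC)\,\mathbf e_3$. Its solution is proportional to $\mathbf e_3+\mathbf x\times\mathbf e_3+x_3\mathbf x$. Fixing the coefficient gives

$$(A_T,\;A_L,\;C)=\frac{p-y}{x_1^2+(1-py)(1+x_3^2)}\;\left(x_1x_3,\;\;x_1,\;\;1+x_3^2\right).\tag{29}$$

The inequality of arithmetic and geometric means, applied to the denominator, yields

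$$\max_{M^2}\sqrt{A_T^2+A_L^2}=\frac{|p-y|}{2\sqrt{1-py}}<\frac1{\sqrt2}.\tag{30}$$

The maximum occurs at $x_1^2=(1-py)(1+x_3^2)$. The last inequality uses $|p-y|\le1-py<2$.

The two mass eigenstates, treated separately, have Bloch vectors $\pm\mathbf x/|\mathbf x|$ and transverse asymmetries $\pm x_1/|\mathbf x|$. Comparison with Eq. (29) shows the following.

* The separate asymmetries reach $\pm1$ at $x_3=0$. There the integrated transverse asymmetry vanishes.
* All three integrated observables vanish at $p=y$, however large the mixing is.
* If $A_L\ne0$, then $x_3=A_T/A_L$ and $x_1=(A_T^2+A_L^2)/(CA_L)$. The mixing angle and the splitting in units of the width can therefore be reconstructed without separating the peaks.

### C. Results for the MSSM

We assume that decays to superpartners are closed, and we keep the tree-level two-body widths.

Consider first the alignment limit with tree-level Yukawa couplings. The heavy pair has no $VV$, $H_1H_1$ or $H_1Z$ decays, and case (M) applies in the basis $(H,A)$. Write $y=(R_\Pi-1)/(R_\Pi+1)$ and $p=(R_P-1)/(R_P+1)$, where $R_\Pi=\Pi_{11}/\Pi_{22}$ and $R_P=P_{11}/P_{22}$.

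Setting $\beta_b=\beta_\tau=1$, Eqs. (3) and (4) give $\beta_t^2\le R_\Pi\le1$ for every $\tan\beta$. For $b\bar b$ fusion $R_P=1$. For gluon fusion through the top loop, the form factors quoted in Ref. [3] give

$$R_P=R_g\equiv\left|\beta_t^2-\frac4{(L-i\pi)^2}\right|^2,\qquad L=\ln\frac{1+\beta_t}{1-\beta_t}.\tag{31}$$

When the bottom loop matters, Eq. (30) still holds, with $R_P$ computed from the summed form factors.

The square of the maximum in Eq. (30) is convex in $y$, so its largest value occurs at an endpoint of the range of $R_\Pi$. Substituting $m_t=173$ GeV gives the following upper limits on $\sqrt{A_T^2+A_L^2}$ for $\tau$ pairs, rounded upward.

| $m$ (TeV) | $\beta_t^2$ | $R_g$ | $b\bar b$ fusion | gluon fusion (top loop) |
|---|---|---|---|---|
| 0.5 | 0.521 | 0.520 | 0.16 | 0.16 |
| 1 | 0.880 | 0.779 | 0.032 | 0.063 |
| 2 | 0.970 | 0.860 | 0.008 | 0.038 |

These limits hold for every mass matrix of the pair, whatever soft phases generate it. At 1 TeV, $b\bar b$ fusion needs at least about a thousand times as many events as a saturated asymmetry would suggest.

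The suppression in $b\bar b$ fusion does not require exact alignment. Let $m\to\infty$ at fixed Yukawa and quartic couplings, which may be complex. The admixture of the light doublet in $H_{2,3}$ is $O(v^2/m^2)$, where $v=246$ GeV [7,16].

The heavy doublet couples to fermions through $H\pm iA$. Each matrix $G$ is therefore a multiple of an orthogonal matrix, up to relative corrections $O(v^2/m^2)$. By Eq. (4), the fermions contribute to $\Pi$ a multiple of the identity of order $m^2$, plus $O(v^2)$. The $VV$, $H_1Z$ and $H_1H_1$ amplitudes are $O(v)$ and also contribute $O(v^2)$. Thus $\mathbf y=O(v^2/m^2)$, and the same holds for $\mathbf p$ because $P\propto\Pi_b$. Equation (27) then gives

$$A_T,\;A_L,\;C=O(v^2/m^2)\qquad\text{in }b\bar b\to H_{2,3}\to\tau^+\tau^-,\;t\bar t,\tag{32}$$

uniformly in the splitting and mixing of the pair. The mass-independent asymmetries of Ref. [3] are therefore accessible in this process only if the line shape is resolved.

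## V. Conclusions

The effective CP asymmetries of an unresolved Higgs system are limited by the mismatch between its production and width matrices. Equation (13) gives the optimal limit in terms of their fidelity, for any number of states and any degree of overlap. For two states, Eq. (26) gives the complete allowed region, and Eqs. (28) and (30) give the exact largest asymmetries. In the aligned MSSM with $m$ of 1 or 2 TeV, the integrated $\tau$ asymmetries in $b\bar b$ and top-induced gluon fusion are at most a few percent.

The general statements are exact within the pole approximation of Section II. Optimality refers to arbitrary real symmetric mass matrices, and a particular model may allow less. Interference with the continuum, which is important for $gg\to t\bar t$, and absorptive parts of the decay vertices are not included. The optimal form of the mass-resolved limit (22) remains open.

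## Appendix

Parton luminosities and mass cuts insert a weight $w(s)\ge0$ into Eq. (7). Call the resulting matrix $X_w$. Suppose that $w(s)=\int du\,\hat w(u)e^{-isu}$, with $\hat w$ integrable and $\ell=\int du\,|u\,\hat w(u)|$ finite. The time representation of $D$ gives

$$\frac1\pi\int ds\;e^{-isu}DPD^\dagger=e^{-i\mathcal Hu}X\qquad(u\ge0),$$

and the Hermitian conjugate relation covers $u\le0$.

Let $\gamma_0$ be the smallest eigenvalue of $\Pi$, and set $z_0=m^2-i\gamma_0$ and $\Delta=\|\mathcal H-z_0\|$. Since $\Pi-\gamma_0\ge0$, the matrix $e^{-i(\mathcal H-z_0)u}$ is a contraction for $u\ge0$. Hence $\|e^{-i\mathcal Hu}-e^{-iz_0u}\|\le u\Delta$. Integrating against $\hat w$, we obtain

$$\|X_w-\bar wX\|\le\ell\Delta\,\|X\|,\qquad \bar w=\frac1\pi\int ds\,\frac{\gamma_0\,w(s)}{(s-m^2)^2+\gamma_0^2}.\tag{A1}$$

For $n=2$, write $X_w/\bar w-X=\frac12(\delta_0+\boldsymbol\delta\cdot\boldsymbol\sigma)$. This matrix has norm $\frac12(|\delta_0|+|\boldsymbol\delta|)$. The Bloch vectors satisfy $\mathbf r_w-\mathbf r=(\boldsymbol\delta-\delta_0\mathbf r_w)/\operatorname{tr}X$. Using $|\mathbf r_w|\le1$ and $\|X\|\le\operatorname{tr}X$, we find

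$$|\mathbf r_w-\mathbf r|\le\frac{2\ell\Delta}{\bar w},\qquad \Delta\le\gamma\left(|\mathbf x|+2|\mathbf y|\right).\tag{A2}$$

Take a Gaussian window of unit height, centered on the pair, with standard deviation $2m\,\delta m$ in $s$. The right side of the first inequality is then at most $\sqrt{2/\pi}\,(\Delta m+\Delta\Gamma)/(\bar w\,\delta m)$. Here $\Delta m$ is the mass splitting, $\Delta\Gamma$ is the difference of the eigenvalues of $\Gamma$, and $\bar w\simeq1$ when $\delta m$ is large compared with the widths. For such a window this amount should be added to the limits in the table. In the decoupling limit $\Delta=O(v^2)$, so Eq. (32) continues to hold at any fixed relative resolution $\delta m/m$.
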